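# Bandwidths of All Overtones in Galileon Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the quasi-bound states of a massless test scalar around a Galileon black hole without the WKB approximation. For each angular momentum $l$, the Regge-Wheeler potential has a well exactly when the derivative coupling $\lambda$ exceeds a critical value, which decreases as $l^{-1/3}$. For large $\lambda$ we find the entire spectrum outside an arbitrarily thin wedge around the imaginary axis. It is one infinite tower of simple modes, together with its mirror image. The bandwidths are proportional to $-\ln(1-T_l)$, where $T_l$ is the exact Schwarzschild greybody factor, with a relative error that tends to zero uniformly in the overtone number. The same law holds for small Schwarzschild-AdS black holes.

## I. Introduction

A wave outside a black hole with a confining asymptotic region can escape only through the horizon. Its frequencies $\omega=\Omega-i\Gamma$ are complex, and the bandwidth $\Gamma$ measures how fast the black hole absorbs it. The Galileon black hole of Rinaldi [1] is an example. The coupling $\lambda$ of its scalar hair to the Einstein tensor produces an anti-de Sitter (AdS) boundary.

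Koutsoumbas, Mitsoulas and Papantonopoulos [2] studied a test scalar on this background. They observed a potential well for sampled values of $\bar\lambda=\lambda/r_H^2$ and $l$. For the finitely many levels below the barrier top they estimated energies and bandwidths with the WKB formulas of [3]. Low-lying modes of the extension with a cosmological constant [4] were computed numerically in [5,6], and echoes were studied in [7].

More is known for small Schwarzschild-AdS (SAdS) black holes. Horowitz and Hubeny [8] argued that the bandwidth is governed by the absorption probability. Cardoso and Dias [9] obtained $\Gamma\propto r_H^{2l+2}$ at fixed overtone number $n$ by formal matching. This was confirmed numerically in [10], where a large discrepancy with [3] was also noticed. The opposite limit, $n\to\infty$ at fixed $r_H$, was treated in [11] by the monodromy method of Motl and Neitzke [12]. Long-lived modes at large $l$ were predicted in [13] and constructed rigorously in [14].

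Cavity conditions containing a reflection coefficient are familiar from echo models [15]. Recently Arnaudo and Withers [16] related boundary correlators of small SAdS black holes to the Schwarzschild S-matrix, for fields that behave as plane waves at the boundary. To our knowledge, none of these works proves a bandwidth formula valid for all overtones at once, or shows that no other modes exist.

The aim of this work is to prove both. For fixed $l$ and $\bar\lambda\to\infty$ we will show that

$$
\Omega_n=\frac{\nu_n}{\sqrt\lambda}\,(1+o(1)),\qquad
\Gamma_n=-\frac{\kappa_n}{\sqrt\lambda}\,\ln\left[1-T_l\left(\frac{r_H\nu_n}{\sqrt\lambda}\right)\right](1+o(1)),
\tag{1}
$$

uniformly in $n=0,1,2,\dots$. The numbers $\nu_n$ and $\kappa_n$ belong to the horizonless solution and depend on neither $\lambda$ nor $r_H$. The formula covers levels far below, near and arbitrarily far above the barrier top. We will also find the exact range of couplings for which the well of [2] exists. The metric is treated as a fixed background throughout.

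The paper is arranged as follows. In Section II we set up the radial problem and show that the Schwarzschild reflection amplitude has no zeros in the relevant quadrant. In Section III we find the critical coupling and prove (1). Section IV gives the conclusions.

## II. The Regge-Wheeler equation and the greybody factor

Consider the metric

$$
ds^2=-F\,dt^2+\frac{F}{H^2}\,dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),
$$

with a non-degenerate horizon at $r_H=1$, and put $\ell=l(l+1)$. A massless field $e^{-i\omega t}Y_{lm}R(r)$ obeys

$$
H(r^2HR')'+(\omega^2r^2-\ell F)R=0.
\tag{2}
$$

Let $u=rR$ and $r_*=2+\int_2^r dr/H$, and denote $d/dr_*$ by a dot. Then

$$
-\ddot u+Vu=\omega^2u,\qquad V=\frac{\ell F}{r^2}+\frac{HH'}{r}.
\tag{3}
$$

The potential $V$ is called $V_l^2$ in [2]. From now on $R$ and $u$ denote the ingoing solution $R=e^{-i\omega r_*}y$, where $y$ is the Frobenius solution of

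$$
(r^2Hy')'-2i\omega r(ry)'-\ell\frac FH\,y=0,\qquad y(1)=1.
\tag{4}
$$

It is analytic in $\omega$ and in the parameters of the metric, both for $\operatorname{Re}\omega>0$ and near $\omega=0$.

For an AdS boundary $L=r_*(\infty)$ is finite. We call $\omega$ a *mode* if $R=O(r^{-3})$ at infinity. Equivalently, $\omega$ is a zero of the Wronskian of $u$ with the normalizable solution, and the mode is *simple* if this zero is simple. Modes come in pairs $\omega,-\bar\omega$. For a mode, (3) gives

$$
2\Omega\Gamma\int_{r_*}^{L}|u|^2dr_*=-\operatorname{Im}(\bar u\dot u)(r_*).
\tag{5}
$$

If $\Omega>0$ and $\Gamma\le0$, the limit $r_*\to-\infty$ yields a contradiction. Hence $\Gamma>0$ whenever $\Omega>0$.

We will use two standard estimates, obtained by iterating Volterra equations ([17], Chapter 12). They concern

$$
\frac{d^2v}{d\tau^2}=\left[\frac{m(m+1)}{\tau^2}+U(\tau)-k^2\right]v,\qquad \tau>0,
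$$

with $m\ge0$ an integer and $U$ complex. Put $\hat\jmath_m(\xi)=\xi j_m(\xi)$, where $j_m$ is the spherical Bessel function. For complex $k$ and bounded $\delta=|k|^{-1}\int_0^\tau|U|$, the solution asymptotic to $\hat\jmath_m(k\tau)$ at $\tau=0$ satisfies

$$
v=\hat\jmath_m(k\tau)+O\big(\delta e^{|\operatorname{Im}k|\tau}\big),\qquad
\hat\jmath_m(\xi)=\sin\Big(\xi-\frac{m\pi}2\Big)+O\Big(\frac{e^{|\operatorname{Im}\xi|}}{|\xi|}\Big)\quad(|\xi|\ge1).
\tag{6}
$$

For $m=0$, real $k$ and bounded $\delta=|k|^{-1}\int_\tau^\infty|U|$, the solutions asymptotic to $e^{\pm ik\tau}$ at infinity satisfy

$$
v=e^{\pm ik\tau}+O(\delta).
\tag{7}
$$

Here and below, an estimate for a solution also holds for its derivative divided by the wave number.

Now take the Schwarzschild metric, $F=H=1-1/r$. For $\omega>0$ and $r\to\infty$,

$$
u=A_{\rm out}e^{i\omega r_*}+A_{\rm in}e^{-i\omega r_*}+o(1),\qquad |A_{\rm in}|^2-|A_{\rm out}|^2=1.
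$$

The greybody factor is $T_l=|A_{\rm in}|^{-2}$, and we write

$$
S_l(\omega)=-\ln\big(1-T_l(\omega)\big)=2\ln|A_{\rm in}/A_{\rm out}|.
$$

For $\Gamma>0$ the outgoing wave dominates, and $A_{\rm out}$ is defined by $u=A_{\rm out}e^{i\omega r_*}+o(e^{\Gamma r_*})$. We claim that

$$
A_{\rm out}(\omega)\neq0\qquad\text{for}\quad\operatorname{Re}\omega>0,\ \operatorname{Im}\omega\le0.
\tag{8}
$$

Non-vanishing of the reflection coefficient on the real axis and in an adjacent strip was proved by Masaood [18]. We need the whole quadrant. The argument uses an Euler transform of the kind known for Heun equations [19], in the spirit of Whiting's proof of mode stability [20].

Put $\sigma=-2i\omega$, so that $\operatorname{Re}\sigma\le0$ and $\sigma$ is not real. With $\Delta=r(r-1)$, equation (4) reads

$$
\mathcal L_\sigma y\equiv(\Delta y')'+\sigma r(ry)'-\ell y=0.
$$

This operator is formally symmetric with weight $e^{\sigma r}(r-1)^\sigma$. Direct differentiation gives

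$$
\mathcal L^{(r)}_\sigma\frac1{r-\rho}=\mathcal L^{(\rho)}_{-\sigma}\frac1{r-\rho}.
$$

Suppose $A_{\rm out}=0$. Then $y=O(r^{-1})$ and $y'=O(r^{-2})$ at infinity. Define

$$
Y(\rho)=\oint e^{\sigma r}(r-1)^\sigma\frac{y(r)}{r-\rho}\,dr,
$$

where the contour runs along both sides of $[1,\infty)$, turns around $r=1$ and leaves $\rho$ outside. The integral converges absolutely, and the boundary terms in an integration by parts are $O(1/r)$. So $Y$ is analytic off $[1,\infty)$ and $\mathcal L_{-\sigma}Y=0$. As $\rho\to-\infty$, $Y$ is bounded and $Y'=O(\rho^{-2}\ln|\rho|)$.

The function $\tilde R=e^{-\sigma\rho/2}(1-\rho)^{-\sigma/2}Y$ is therefore regular at $\rho=0$ and solves

$$
(\Delta\tilde R')'+(\omega^2\rho^4/\Delta-\ell)\tilde R=0
$$

on $\rho<0$, where $\Delta>0$.

If $\operatorname{Im}\omega<0$, then $\tilde R$ decays exponentially as $\rho\to-\infty$. Multiplying by its conjugate and integrating shows that $\omega^2\int_{-\infty}^0\rho^4\Delta^{-1}|\tilde R|^2d\rho$ is real. Since $\omega^2$ is not real, $\tilde R=0$.

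If $\omega$ is real, the conserved current $\Delta\operatorname{Im}(\overline{\tilde R}\tilde R')$ vanishes at $\rho=0$. The two waves $e^{\pm i\omega\rho}|\rho|^{-1\pm i\omega}$ then occur in $\tilde R$ with coefficients of equal modulus. One of them contributes a term of exact order $1/|\rho|$ to $Y'$, which our bound excludes. Again $\tilde R=0$.

In both cases $Y\equiv0$. But the jump of $Y$ across $(1,\infty)$ is a nonzero multiple of $(1-e^{2\pi i\sigma})e^{\sigma r}(r-1)^\sigma y$, which does not vanish identically. This proves (8). In particular, $S_l$ is finite, positive and continuous on $(0,\infty)$.

## III. Quasi-bound states of the Galileon black hole

Set $x=r/\sqrt\lambda$ and $\epsilon=r_H/\sqrt\lambda=\bar\lambda^{-1/2}$. In our units $x=\epsilon r$. After a constant rescaling of time, the solutions of [1,4] are

$$
F=\frac{g(x)-g(\epsilon)}x,\qquad H=a(x)F,\qquad
a=\frac{2(1+x^2)}{2+bx^2},\qquad g=\int_0^x\frac{(2+b\xi^2)^2}{4(1+\xi^2)}\,d\xi .
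\tag{9}
$$

Here $b=1-\Lambda\lambda>0$ in Planck units, with $\Lambda$ the cosmological constant, and $b$ is held fixed. The black hole of [1,2] has $b=1$, so that

$$
g=\frac{x^3}{12}+\frac{3x}4+\frac14\arctan x .
$$

The value $b=2$ gives SAdS with radius $\sqrt{3\lambda}$. The ratio $F/(1-1/r)$ is the mean of $dg/dx$ between $\epsilon$ and $x$. Thus, for $x$ real and bounded, or complex and small,

$$
F,\ H=(1-1/r)\big(1+O(\epsilon^2+|x|^2)\big),
\tag{10}
$$

and $\epsilon=0$ is the Schwarzschild metric.

### A. Critical coupling for the formation of a well

In this subsection $b=1$. Introduce

$$
s=x^2,\qquad k=l^2+l+1,\qquad \mu=g(\epsilon),\qquad W=\frac{g(x)-\mu}{x^3},
$$

$$
p=\frac{(s+2)^2}{4s(s+1)},\qquad q=\frac{4s(s+1)(s^2+s+2)}{(s+2)^3},\qquad h=\frac{2-s}{2+s}.
$$

The exterior is the region $W>0$. From (3) and (9) we get $\lambda V=(k+s)W-qW^2$ and $x\,dW/dx=p-3W$. Writing $q_s=dq/ds$, we find

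$$
Q\equiv\lambda x\frac{dV}{dx}=(k+s-2qW)(p-3W)+2sW(1-q_sW)=AW^2-BW+E,
\tag{11}
$$

where

$$
A=\frac{16sP}{(s+2)^4},\qquad P=s^4+2s^3+6s^2+8s+4,\qquad B=3(k+s)+2h,\qquad E=p(k+s).
$$

The coefficients $A,B,E$ are positive. The potential increases at the horizon and diverges at infinity. It therefore has a well, meaning a local minimum in the exterior, exactly when $Q<0$ somewhere in the exterior.

The discriminant satisfies

$$
\begin{aligned}
(s+1)(s+2)^2(B^2-4AE)={}&-7s^5+(2k+1)s^4+(9k^2+46k-32)s^3\\
&+(45k^2+36k-56)s^2+(72k^2-8k-16)s\\
&+36k^2-16k+16 .
\end{aligned}
$$

For $k\ge1$ only the leading coefficient is negative. By Descartes' rule the discriminant is positive on a single interval $0<s<s_k$, which contains $s=1$. On this interval $Q$ has the positive roots

$$
W_\pm=\frac{B\pm\sqrt{B^2-4AE}}{2A}.
$$

A well exists exactly when $\mu$ lies in one of the intervals $(g-x^3W_+,\,g-x^3W_-)$ with $0<s<s_k$. These intervals vary continuously, so their union is an open interval. Their endpoints tend to zero with $s$, because $W_+\le B/A=O(1/s)$.

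At $s=1$ and $W=27/56$ one finds $Q=-9(k-1)/28\le0$. Hence the upper endpoint at $s=1$ is at least $5/6+\pi/16-27/56>0.547$. Since $g$ is increasing, we conclude:

*The potential has a well if and only if $\bar\lambda>\bar\lambda_l$, where*

$$
g\big(\bar\lambda_l^{-1/2}\big)=\max_{0<s\le s_k}\big[g(x)-x^3W_-(s)\big].
\tag{12}
$$

For example, $g\le x+x^5/20$ gives $\bar\lambda_0<3.4$.

We next show that $\bar\lambda_l$ decreases strictly with $l$. We have $W_-\ge E/B\ge p/5$, and $x^3p=x\,dg/dx\ge g$ by convexity. For $s\le2/5$ the bracket in (12) is thus at most $4g/5<0.52$, so the maximum is attained at some $s\ge2/5$. There

$$
Q\big|_{W=p/3}=\frac p9\,\frac{4s^4+14s^3+30s^2+8s-8}{(s+1)(s+2)^2}>0 .
$$

Moreover, $P\le(s+1)^2(s+2)^2$ and $s+1+6h>0$ imply $2Ap\le8(s+1)<3B$. So $p/3$ lies to the left of the vertex of the parabola (11), and $p/3<W_-$. Since $\partial Q/\partial k=p-3W$ is negative at $W_-$, raising $k$ lowers $W_-$ and strictly raises the maximum (12).

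Finally, let $\mu\to\infty$. In the exterior $s$ is then large, $W\le1/12+O(1/s)$, $q=4s+O(1)$ and $q_s=4+o(1)$. The factors $k+s-2qW$ and $1-q_sW$ are positive, so $Q<0$ requires

$$
3W-p=\frac{3\,(x-2\mu+O(1))}{2x^3}>0 .
$$

In this range $W=1/12+o(1)$, and $Q<0$ becomes

$$
k>\frac{2x^5(1+o(1))}{27\,(x-2\mu+O(1))}.
$$

The minimum of the right side is $(3125/216+o(1))\mu^4$, attained near $x=5\mu/2$. With $\mu\sim\epsilon^3/12$ we obtain

$$
\bar\lambda_l\sim12^{-2/3}\left(\frac{3125}{216}\right)^{1/6}l^{-1/3}\approx0.298\,l^{-1/3},\qquad l\to\infty .
\tag{13}
$$

### B. The spectrum at large coupling

Let $b>0$ be arbitrary again. The horizonless solution has $F_0=g/x$ and $H_0=aF_0$. Its tortoise coordinate $x_*=\int_0^xdx/H_0$ ranges over a finite interval $(0,L_0)$, and $\epsilon L\to L_0$ as $\epsilon\to0$. Let $\psi(x,\nu)$ solve

$$
H_0\frac d{dx}\Big(x^2H_0\frac{d\psi}{dx}\Big)+(\nu^2x^2-\ell F_0)\psi=0,\qquad\psi\sim x^l\quad(x\to0).
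\tag{14}
$$

The potential for $x\psi$ equals $\ell/x_*^2+2/(L_0-x_*)^2$ plus a bounded function. It thus differs by a bounded function from the Pöschl-Teller potential of pure AdS on the same interval. The normal frequencies $\nu_0<\nu_1<\dots$ are therefore discrete and simple, and the min-max principle gives

$$
\nu_n=\frac{\pi}{2L_0}(2n+l+3)+O(1/n).
\tag{15}
$$

Multiplying (14) by $\psi/H_0$ and integrating shows that $\nu_0^2>0$. Define

$$
I_n=\int_0^\infty\psi(x,\nu_n)^2\,\frac{x^2dx}{H_0},\qquad
\kappa_n=\frac{[(2l+1)!!]^2}{8\,\nu_n^{2l+2}I_n}.
\tag{16}
$$

Apply (6) with $m=l$ on the left half of $(0,L_0)$ and with $m=1$ on the right half. As $n\to\infty$, the function $\nu_n^{l+1}x\psi/(2l+1)!!$ stays bounded and, away from the ends, approaches a sine wave of unit amplitude. Its squared norm tends to $L_0/2$, so

$$
\kappa_n\to\frac1{4L_0}.
\tag{17}
$$

We can now state the main result precisely.

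*Fix $b>0$, $l\ge0$ and $0<\theta<\pi/2$. For all sufficiently small $\epsilon$, the modes in the sector $\Sigma=\{-\theta\le\arg\omega\le0\}$ are simple and form an infinite sequence $\omega_n=\Omega_n-i\Gamma_n$ with $0<\Omega_0<\Omega_1<\dots$. As $\epsilon\to0$, the three ratios*

$$
\frac{\Omega_n}{\epsilon\nu_n},\qquad
\frac{\Omega_{n+1}-\Omega_n}{\epsilon(\nu_{n+1}-\nu_n)},\qquad
\frac{\Gamma_n}{\epsilon\,\kappa_n\,S_l(\epsilon\nu_n)}
\tag{18}
$$

*tend to $1$, uniformly in $n\ge0$.*

The proof occupies the next three subsections. We argue along arbitrary sequences with $\epsilon\to0$ and pass to subsequences freely. This suffices, because the failure of a uniform statement would supply a sequence along which it fails.

### C. Low overtones

We first find the ingoing solution at small frequency. Let $\eta\to0$ with $\epsilon,|\omega|=O(\eta)$. At $\epsilon=\omega=0$, (4) is Legendre's equation. So on compact subsets of $r>1$,

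$$
R\to P_l(2r-1)=c_lr^l+\dots,\qquad c_l=\frac{(2l)!}{(l!)^2}.
$$

Fix $r_1\ge2$ and $\rho_1>0$. By (2) and (10), the vector $X=(R,\,rHR')$ satisfies, for $r_1\le r\le\rho_1/\eta$,

$$
rX'=\left[M+O\big(r^{-1}+\eta^2r^2\big)\right]X,\qquad M=\begin{pmatrix}0&1\\ \ell&-1\end{pmatrix}.
$$

The eigenvalues of $M$ are $l$ and $-l-1$. For $r\ge r'$ the matrix $(r/r')^{M-l}$ is bounded and fixes $(1,l)$. Variation of constants and Gronwall's inequality give

$$
r^{-l}X=c_l\,(1,l)+O\big(r_1^{-1}+\eta^2r^2\big)+o(1),
\tag{19}
$$

where $o(1)$ refers to fixed $r_1$. In particular $|R|\le Cr^l$ for $2\le r\le\rho_1/\eta$.

In the variable $\rho=\eta r$, every subsequential limit of $\eta^lR$ solves the limiting radial equation. Since $r_1$ in (19) is arbitrary, it is the solution that behaves as $c_l\rho^l$ at the origin. We use this in two situations. With $\eta=\epsilon$ and $\omega=\epsilon\nu$,

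$$
\epsilon^lR\to c_l\,\psi(x,\nu),
\tag{20}
$$

locally uniformly in $x>0$ and $\nu\in\mathbb C$. With $\eta=|\omega|$ and $\epsilon/|\omega|\to0$, which includes $\epsilon=0$,

$$
\frac{\omega^{l+1}}{d_l}\,u-\hat\jmath_l(\omega r_*)\to0,\qquad d_l=(2l+1)!!\,c_l,
\tag{21}
$$

for $|\omega|r$ in compact subsets of $(0,\infty)$. Here we used $\omega(r_*-r)\to0$, which follows from (10).

For $\epsilon=0$ and real $\omega$, we match (21) to (7) at $\omega r_*=N$ and then let $N\to\infty$. This recovers the known low-frequency law [21]

$$
S_l(\omega)\sim T_l(\omega)\sim\frac{4\,\omega^{2l+2}}{d_l^2},\qquad\omega\to0 .
\tag{22}
$$

A small bandwidth has to be extracted from the flux. At $r=2$ the quantity $-\operatorname{Im}(\bar u\dot u)$ is real analytic in $(\Omega,\Gamma,\epsilon)$ near the origin. It vanishes for $\Omega=0$, where $u$ is real. It equals $\Omega$ for $\Gamma=0$, by current conservation. Hence it equals $\Omega(1+O(\Gamma))$, and (5) gives, for every mode with small $\omega$ and $\Omega>0$,

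$$
2\Gamma\int_2^L|u|^2dr_*=1+O(\Gamma).
\tag{23}
$$

Now let $\nu=\omega/\epsilon$ be bounded. In the variable $1/x$, infinity is a regular singular point of (2) with exponents $0$ and $3$, and the coefficients are analytic in $\nu$ and $\epsilon$. The solution asymptotic to $x^{-3}$ therefore converges on $x\ge1$ to its horizonless counterpart and is uniformly $O(x^{-3})$.

Together with (20), this shows that the rescaled Wronskian converges to that of (14), whose zeros are the simple zeros $\pm\nu_n$. By Hurwitz's theorem, the modes with bounded $\omega/\epsilon$ consist of exactly one simple mode $\epsilon(\nu_n+o(1))$ for each $n$, and its mirror image.

For this mode, dominated convergence gives $\int_2^L|u|^2dr_*\sim c_l^2I_n\epsilon^{-2l-3}$. Equations (23), (22) and (16) then yield, for fixed $n$,

$$
\Gamma_n\sim\frac{\epsilon^{2l+3}}{2c_l^2I_n}\sim\epsilon\,\kappa_nS_l(\epsilon\nu_n).
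\tag{24}
$$

### D. Quantization condition for high overtones

We need a bound on the potential in a complex strip. There are constants $C$ and $t_1$, independent of small $\epsilon$, such that $V-2/(L-r_*)^2$ is analytic and

$$
\left|V-\frac2{(L-r_*)^2}\right|\le\frac C{|r_*|^2}\qquad\text{for}\quad t_1\le\operatorname{Re}r_*\le L,\quad|\operatorname{Im}r_*|\le4 .
\tag{25}
$$

To see this, first take real $r$ with $4\le r\le1/\epsilon$. Then $r_*$ is comparable to $r$, and $(L-r_*)^{-1}=O(\epsilon)$. On the disc of radius $r/2$ about $r$, the functions $F$ and $H$ are analytic and uniformly bounded. Cauchy's estimate gives $V=O(r^{-2})$ on the disc of radius $r/4$. By $dr/dr_*=H$, an imaginary shift of $r_*$ by at most $4$ moves $r$ by $O(1)$, which stays in that disc for large $r$.

For $x\ge1$ put $w=1/x$. The function $w^2H$ is analytic and nonzero in a fixed neighbourhood of $0\le w\le1$, and has no linear term at $w=0$. Since $\epsilon(L-r_*)=\int_0^wdw/(w^2H)$, the difference in (25) is $\epsilon^2$ times a bounded analytic function of $w$. The imaginary shift moves $w$ by $O(\epsilon)$, and $\epsilon=O(1/|r_*|)$. This proves (25). For $\epsilon=0$ it holds with $L=\infty$.

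Let $\chi$ be the solution of (3) with $\chi\sim-\omega^2(L-r_*)^2/3$ at the boundary. The modes with $\Omega>0$ are the zeros of

$$
D(\omega)=\frac i\omega\,(u\dot\chi-\dot u\chi).
$$

Consider a sequence with $\epsilon\to0$, $|\omega|/\epsilon\to\infty$ and $\arg\omega$ converging to a point of $[-\theta,0]$. We will show that

$$
\mathcal ND=\alpha e^{i\omega Z}-\beta e^{-i\omega Z}+o\big(e^{|\operatorname{Im}\omega Z|}\big),\qquad Z=L-z_0,
\tag{26}
$$

with the following data.

| Case | $z_0$ | $\mathcal N$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| (a) $\omega\to0$ | $0$ | $2i^{l+1}\omega^{l+1}/d_l$ | $1$ | $(-1)^{l+1}$ |
| (b) $\omega\to\hat\omega>0$ | $0$ | $1$ | $A_{\rm out}(\hat\omega)$ | $A_{\rm in}(\hat\omega)$ |
| (c) $\omega\to\hat\omega$, $\operatorname{Im}\hat\omega<0$ | $0$ | $1$ | $A_{\rm out}(\hat\omega)$ | $0$ |
| (d) $\omega\to\infty$ | $-i\pi+O(\epsilon^2)$ | $e^{i\omega z_0}$ | $-2i$ | $1$ |

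Put $z=r_*-z_0$. We evaluate $D$ at the point of the straight segment $[0,Z]$ where $|\omega z|=N$, with $N$ large and fixed.

Between this point and $Z$ we have $|V-2/(Z-z)^2|\le C/|z|^2$. In cases (a)–(c) this is (25), and for (d) it is shown below. Applying (6) with $m=1$ along the segment gives

$$
\chi=\cos\omega(Z-z)+O\big(N^{-1}e^{|\operatorname{Im}\omega(Z-z)|}\big).
\tag{27}
$$

It is enough to show that, at the same point and far enough along the sequence,

$$
\mathcal Nu=\alpha e^{i\omega z}+\beta e^{-i\omega z}+O\big(\delta_Ne^{|\operatorname{Im}\omega z|}\big),
\tag{28}
$$

where $\delta_N\to0$ as $N\to\infty$. Indeed, on the segment $|\operatorname{Im}\omega z|+|\operatorname{Im}\omega(Z-z)|=|\operatorname{Im}\omega Z|$. Inserting (27) and (28) into $D$ and letting $N\to\infty$ then gives (26).

In case (a), (28) follows from (21) and (6). In cases (b) and (c) the matching point stays at bounded $r$, where $u$ converges to the Schwarzschild solution of frequency $\hat\omega$. There (28) follows from the definition of the amplitudes.

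For case (d) we pass near the singularity $r=0$, as in [11,12], keeping all estimates uniform in $\epsilon$. Let $z_0$ be the value of $r_*$ at $r=0$, reached through the lower half of the $r$ plane. By (10), $z_0=-i\pi+O(\epsilon^2)$. The contour consists of the ray $\arg(\omega z)=\pi$, a small arc passing above $z=0$, and the segment $[0,Z]$. We must check that it can be deformed to the real $r_*$ axis.

For $\epsilon=0$ we have $z=r+\ln(1-r)$, so that

$$
r=1+\mathrm W_0(-e^{z-1}),
$$

with $\mathrm W_0$ the principal Lambert function. This is analytic for $\operatorname{Re}z<0$ and for $0<\operatorname{Im}z<2\pi$, and it continues across $z>0$. It takes neither of the values $0$ and $1$ there.

For small $\epsilon$, the function $r(z)$ persists on the region between the contour and the real $r_*$ axis, as we see by dividing that region into four parts.

- For large negative $\operatorname{Re}z$, the inverse function theorem makes $r-1$ an analytic function of $e^{H'(1)z}$. Since $\theta<\pi/2$, $V$ decays exponentially along the ray.
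- Near $r=0$ we have $H=-\gamma r^{-1}(1+O(r))$ with $\gamma=g(\epsilon)/\epsilon\to1$. Hence $z=-r^2(1+O(r))/(2\gamma)$, $r$ is analytic in $\sqrt z$, and uniformly in $\epsilon$
$$
V=-\frac1{4z^2}+O\big(|z|^{-3/2}\big).
\tag{29}
$$
- The part with $\operatorname{Re}r_*\ge t_1$ lies in the strip (25).
- What remains is bounded and stays away from $z=0$. There the solution of $dr/dz=H$ depends continuously on $\epsilon$.

The deformation is therefore allowed. The same four parts give $|V|\le C/|z|^2$ on the ray and $|V-2/(Z-z)^2|\le C/|z|^2$ on the segment.

Put $\xi=\omega z$, which is real on the ray. There (7) gives $e^{i\omega z_0}u=e^{-i\xi}+O(1/|\xi|)$ for $|\xi|\ge1$. By (29), on compact sets of $\xi\ne0$ equation (3) converges to

$$
\frac{d^2u}{d\xi^2}+\Big(1+\frac1{4\xi^2}\Big)u=0 .
$$

The behaviour on the ray fixes the limiting solution uniquely:

$$
e^{i\omega z_0}u\to e^{-i\pi/4}\sqrt{\frac{\pi\xi}2}\,H_0^{(1)}(\xi e^{-i\pi})
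=e^{-i\pi/4}\sqrt{\frac{\pi\xi}2}\,\Big[2H_0^{(1)}(\xi)+H_0^{(2)}(\xi)\Big].
$$

For $|\arg\xi|\le\pi/2$ the right side is $-2ie^{i\xi}+e^{-i\xi}+O(e^{|\operatorname{Im}\xi|}/|\xi|)$. This is (28) in case (d), and (26) is proved.

For $\epsilon=0$ and real $\omega$, we may instead match this solution to (7) along $z>0$. The asymptotic amplitudes on this line equal those on the real $r_*$ axis, because $V\to0$ in the strip between them. Thus $A_{\rm in}\to1$ and $A_{\rm out}\sim-2ie^{-2\pi\omega}$, and we recover the known high-frequency law (see for example [22])

$$
S_l(\omega)=4\pi\omega-\ln4+o(1),\qquad\omega\to\infty .
\tag{30}
$$

### E. Counting the modes and their bandwidths

Take a sequence of modes in $\Sigma$ with $\epsilon\to0$ and $|\omega|/\epsilon\to\infty$. Case (c) cannot occur, since there $|e^{i\omega Z}|=e^{|\operatorname{Im}\omega Z|}$, $\beta=0$, and $\alpha\ne0$ by (8). In the other cases $\alpha$ and $\beta$ are both nonzero, again using (8) in case (b). Then (26) forces $\operatorname{Im}\omega Z$ to be bounded, and

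$$
e^{2i\omega Z}\to\beta/\alpha .
\tag{31}
$$

Since $|\omega Z|\to\infty$ and $\arg Z\to0$, it follows that $\arg\omega\to0$.

Formula (26) holds along every admissible sequence. It therefore holds at $\omega+\zeta/Z$ uniformly for bounded $\zeta$, and along a subsequence $\mathcal ND$ converges there to a nonzero multiple of $\sin\zeta$. By Hurwitz's theorem, $\omega$ is simple, and the modes within $O(\epsilon)$ of it are exactly one for each integer $j$, located at

$$
\omega+\frac{\pi j+o(1)}Z .
\tag{32}
$$

They lie in $\Sigma$, because their arguments tend to zero and their bandwidths are positive.

Let $\omega'\in\Sigma$ be any mode with $\Omega'-\Omega=O(\epsilon)$. Its argument also tends to zero, so it belongs to the same case as $\omega$. Then $\operatorname{Im}(\omega'-\omega)Z$ is bounded, so $\omega'-\omega=O(\epsilon)$ and $\omega'$ is one of the modes (32). Consequently no other mode in $\Sigma$ has real part $\Omega$, and the next larger real part is $\Omega+(\pi+o(1))/L$.

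In $\Sigma$ we have $\Omega\ge|\omega|\cos\theta$, so the modes can be listed by increasing real part. Subsection C identifies the $n$th mode for each fixed $n$, and shows that $|\omega_n|/\epsilon\to\infty$ when $n\to\infty$. For small $\epsilon$, all modes in $\Sigma$ are therefore simple, have distinct real parts and have a successor.

By (15), the second ratio in (18) tends to $1$ both for bounded $n$ and for $n\to\infty$. It thus tends to $1$ uniformly. Summing the gaps from $n=0$ gives the first ratio.

For the third ratio, bounded $n$ is covered by (24), so let $n\to\infty$. Continuity and positivity of $S_l$, together with (22) and (30), give $S_l(\epsilon\nu_n)\sim S_l(\Omega_n)$. By (17), $\epsilon\kappa_n\sim1/(4L)$. It remains to prove that

$$
4L\Gamma\sim S_l(\Omega).
\tag{33}
$$

In case (b), the modulus of (31) gives $e^{2L\Gamma}\to|A_{\rm in}/A_{\rm out}|$, which is (33).

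In case (d), boundedness of $\operatorname{Im}\omega Z$ means $\Gamma\operatorname{Re}Z=\Omega\operatorname{Im}Z+O(1)$. Hence $L\Gamma\sim\pi\Omega$, and (30) gives (33).

In case (a), equation (31) only shows that $L\Gamma\to0$, so we use the flux identity. For a mode, $u$ is a multiple of $\chi$. Comparing $|u|^2+|\dot u/\omega|^2$ in (27) and (28) shows that the modulus of this multiple is asymptotic to $d_l\Omega^{-l-1}$.

The estimate (27) holds throughout $N/|\omega|\le r_*\le L-N/|\omega|$. The two remaining parts of $[2,L]$ have length $o(L)$. On them $|u|\le C_N\Omega^{-l-1}$, by (19) and (6). Letting $N\to\infty$ after $\epsilon\to0$, we get

$$
\int_2^L|u|^2dr_*\sim\frac{d_l^2L}{2\,\Omega^{2l+2}}.
$$

Now (23) and (22) give (33). This completes the proof of (18). Restoring $r_H$ gives (1).

## IV. Conclusions

We showed that the well observed in [2] exists exactly for $\bar\lambda>\bar\lambda_l$, with $\bar\lambda_l$ given by (12). The critical values decrease strictly to zero according to (13), so every coupling admits a well once $l$ is large enough.

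At large coupling, the bandwidth of every overtone is a product of two factors. One is a number $\kappa_n/\sqrt\lambda$ fixed by the horizonless geometry, and the other is the Schwarzschild quantity $-\ln(1-T_l)$. At the two ends of the tower, as $\bar\lambda\to\infty$,

$$
\Gamma_n\sim\frac{(l!)^4}{2\,[(2l)!]^2I_n}\,\frac{r_H^{2l+2}}{\lambda^{l+3/2}}\quad(n\text{ fixed}),\qquad
\Gamma_n\sim\frac{\pi^2n\,r_H}{L_0^2\,\lambda}\quad\big(n/\sqrt{\bar\lambda}\to\infty\big).
$$

As a check, take SAdS with $l=n=0$. Then $\psi=(1+x^2/3)^{-3/2}$ and $I_0=3^{3/2}\pi/32$, so $\Gamma_0\sim16r_H^2/[\pi(3\lambda)^{3/2}]$. This is the value found in [9,10].

Two features of the WKB picture change. First, the tower does not end at the barrier top. Since $S_l(\omega)/\omega$ and $\kappa_n$ are bounded, all its members satisfy $\Gamma_n/\Omega_n\le C\bar\lambda^{-1/2}$. The spectrum condenses on the real axis, and no Schwarzschild quasinormal frequency off the imaginary axis is a limit of modes.

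Second, the WKB bandwidths of [2] can have the wrong power of the coupling. For $l=0$ the barrier lies in $s\le s_k$, where $V\le C(1-1/r)(r^{-3}+\epsilon^2)$. The tunnelling integral therefore stays bounded as $\epsilon\to0$, and the formula used in [2] gives $\Gamma_0$ of the order of $\Omega_0$. The true ratio is of order $1/\bar\lambda$.

Our spectral result is for fixed $l$ and gives no rate of convergence in (18). It also leaves open the thin wedge around the negative imaginary axis when $|\omega|\sqrt\lambda$ is large. It would be interesting to make the estimates uniform in $l$ and join them to the eikonal modes of [13,14].

## References

[1] M. Rinaldi, Phys. Rev. D **86**, 084048 (2012), arXiv:1208.0103.

[2] G. Koutsoumbas, I. Mitsoulas and E. Papantonopoulos, "Quantum Effects in Galileon Black Holes," arXiv:1803.05489.

[3] J. Grain and A. Barrau, Nucl. Phys. B **742**, 253 (2006), hep-th/0603042; Eur. Phys. J. C **53**, 641 (2008), hep-th/0701265.

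[4] A. Anabalón, A. Cisterna and J. Oliva, Phys. Rev. D **89**, 084050 (2014), arXiv:1312.3597; M. Minamitsuji, Phys. Rev. D **89**, 064017 (2014), arXiv:1312.3759.

[5] M. Minamitsuji, Gen. Rel. Grav. **46**, 1785 (2014), arXiv:1407.4901.

[6] R. Dong, J. Sakstein and D. Stojkovic, "Quasi-normal modes of black holes in scalar-tensor theories with non-minimal derivative couplings," arXiv:1709.01641.

[7] C. Vlachos, E. Papantonopoulos and K. Destounis, "Echoes of Compact Objects in Scalar-Tensor Theories of Gravity," arXiv:2101.12196.

[8] G. T. Horowitz and V. E. Hubeny, Phys. Rev. D **62**, 024027 (2000), hep-th/9909056.

[9] V. Cardoso and O. J. C. Dias, Phys. Rev. D **70**, 084011 (2004), hep-th/0405006.

[10] E. Berti, V. Cardoso and P. Pani, "Breit-Wigner resonances and the quasinormal modes of anti-de Sitter black holes," arXiv:0903.5311.

[11] V. Cardoso, J. Natário and R. Schiappa, J. Math. Phys. **45**, 4698 (2004), hep-th/0403132.

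[12] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003), hep-th/0301173.

[13] G. Festuccia and H. Liu, "A Bohr-Sommerfeld quantization formula for quasinormal frequencies of AdS black holes," arXiv:0811.1033.

[14] O. Gannot, "Quasinormal modes for Schwarzschild-AdS black holes: exponential convergence to the real axis," arXiv:1212.1907.

[15] Z. Mark, A. Zimmerman, S. M. Du and Y. Chen, "A recipe for echoes from exotic compact objects," arXiv:1706.06155.

[16] P. Arnaudo and B. Withers, "Schwarzschild scattering from CFT," arXiv:2611.18826.

[17] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982).

[18] H. Masaood, "On the image of the scattering map for horizon-regular solutions of the linear scalar wave equation on the Schwarzschild black hole exterior," arXiv:2607.06668, Proposition 4.6.

[19] A. Ya. Kazakov and S. Yu. Slavyanov, "Integral relations for Heun-class special functions," Theor. Math. Phys. **107** (1996).

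[20] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).

[21] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[22] "Black hole reflection amplitudes via interior analytic continuation," arXiv:2612.35647.
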